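# Short proofs of the Turán and joint theorems for the $p$-spectral radius

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kang and Nikiforov proved that, for every $p>1$, the Turán graph is the unique $K_{r+1}$-free graph of order $n$ with maximum $p$-spectral radius. We give a self-contained proof in under a page. The difficult part of the known proof, balancing the parts of a multipartite graph, is replaced by one convex combination of a vector with a permuted copy of itself. We also give a short self-contained proof of their companion theorem on cliques sharing an edge, with a better constant.

## 1. Introduction

For a graph $G$ on an $n$-element set $V$, a vector $x\in\mathbb R^V$ and a real number $p>1$, put
$$
P_G(x)=2\sum_{uv\in E(G)}x_ux_v,\qquad \lambda^{(p)}(G)=\max_{\|x\|_p=1}P_G(x).
$$
This is the *$p$-spectral radius* of Keevash, Lenz and Mubayi [7]. The maximum is attained at a nonnegative vector. The *Turán graph* $T_r(n)$ is the complete $r$-partite graph of order $n$ whose part sizes differ by at most one. Parts may be empty.

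The main theorem of Kang and Nikiforov [5, Theorem 1] is the following.

**Theorem 1.** *Let $r\ge2$ and $p>1$. If $G$ is a $K_{r+1}$-free graph of order $n$, then $\lambda^{(p)}(G)<\lambda^{(p)}(T_r(n))$, unless $G\cong T_r(n)$.*

Their other headline result [5, Theorem 5] finds a large *joint*, that is, many cliques sharing an edge. We prove it in a stronger form.

**Theorem 2.** *Let $r\ge2$, $p>1$ and $q=p/(p-1)$. If $G\not\cong T_r(n)$ has order $n$ and $\lambda^{(p)}(G)\ge\lambda^{(p)}(T_r(n))$, then some edge of $G$ lies in more than*
$$
\frac{n^{r-1}}{r^{10(r-1)q}}
$$
*copies of $K_{r+1}$.*

The denominator in [5] is $r^{r^6q}$, and $10(r-1)<r^6$ for all $r\ge2$.

### Previous proofs

For $p=2$, Theorem 1 is due independently to Guiduli [4] and Nikiforov [12]. Li and Peng [9] reproved that case by Zykov symmetrization [14], quoting the result for $r$-partite graphs.

For general $p$, the proof in [5] also reduces the problem to $r$-partite graphs. It then quotes a theorem of Kang, Nikiforov and Yuan [6, Theorem 2], which contains most of the work. The proof in [6] first shows that an optimal vector is positive and constant on each part. It then rebalances two parts, with cases according to the parity of their total size and to whether $p>9/8$, using the power mean, AM–GM and Bernoulli inequalities. I know of no simpler earlier proof for all $p$ and $n$.

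Keevash, Lenz and Mubayi [7] treat colour-critical forbidden graphs for large $n$ by a stability method. Liu and Luo [10] recently solved the related balancing problem for $k$-chromatic hypergraphs, using eigenvector estimates and majorization.

The proof of the joint theorem in [5] uses an iterative vertex-deletion theorem [5, Theorem 7] and a lemma of Bollobás and Nikiforov [1]. The case $p=2$ was treated earlier by Nikiforov [13], and Li, Liu and Ning [8] found the sharp bound for $p=r=2$. We claim no improvement on these results for $p=2$.

### What is new

* **The balancing step** (Step 3 in Section 2). It treats all $p>1$ and all part sizes at once. It needs neither eigenvalue equations nor constancy of the vector on the parts. The only analytic inequality in the whole proof of Theorem 1 is the strict convexity of $z\mapsto z^p$. Step 2 is the known symmetrization of [14], in the weighted form used in [9].
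* **A replacement for vertex deletion** (Lemma 3). A single maximization over the simplex takes the place of the iterative argument in [5], and gives the improved constant in Theorem 2.

No result from the cited papers is assumed.

**Notation.** We write $x(U)=\sum_{u\in U}x_u$ for the weight of a set $U$. The neighbourhood of $v$ in $G$ is $N(v)$, and $d_x(v)=x(N(v))$.

## 2. Proof of Theorem 1

The case $n=1$ is trivial, so let $n\ge2$. Let $G$ be any $K_{r+1}$-free graph on $V$ for which $\Lambda=\lambda^{(p)}(G)$ is largest. We must show that $G\cong T_r(n)$. Choose $x\ge0$ with $\|x\|_p=1$ and $P_G(x)=\Lambda$. Then $\Lambda>0$, and
$$
P_H(y)\le\Lambda\|y\|_p^2\quad\text{for every $K_{r+1}$-free graph $H$ on $V$ and every } y\in\mathbb R^V. \tag{1}
$$

To *make $u$ a clone of $v$* is to delete all edges at $u$ and then join $u$ to the remaining neighbours of $v$. This creates no $K_{r+1}$: a new clique through $u$ avoids $v$, and replacing $u$ by $v$ gives an old clique.

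**Step 1: all entries of $x$ are positive.** Suppose that $x_u=0$, and pick $v$ with $x_v>0$. Make $u$ a clone of $v$ and give both vertices weight $x_v/2$. This preserves $P$ and strictly decreases the norm, contradicting (1).

**Step 2: $G$ is complete multipartite.** If $u$ and $v$ are nonadjacent, making $u$ a clone of $v$ changes $P$ by $2x_u(d_x(v)-d_x(u))$. By (1) and symmetry, $d_x(u)=d_x(v)$.

Suppose that $uw$ is an edge and a third vertex $v$ is adjacent to neither end. Making both $u$ and $w$ clones of $v$ changes $P$ by
$$
2(x_u+x_w)d_x(v)-2\bigl(x_ud_x(u)+x_wd_x(w)-x_ux_w\bigr)=2x_ux_w>0,
$$
contradicting (1). So nonadjacency is an equivalence relation, with at most $r$ classes because $G$ is $K_{r+1}$-free. Thus $G$ is complete $r$-partite, with possibly empty parts $V_1,\dots,V_r$, and
$$
P_G(x)=x(V)^2-\sum_{i=1}^r x(V_i)^2. \tag{2}
$$
The same formula holds for every complete $r$-partite graph and every vector.

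**Step 3: the parts are balanced.** Suppose that two parts $A,B$ satisfy $|A|\ge|B|+2$, and put $a=x(A)$ and $b=x(B)$. Partition $A$ as $A_0\cup C$ with $|A_0|=|B|$, and pick $v\in C$. Let $x^*$ be obtained from $x$ by swapping the entries on $A_0$ with those on $B$, along any bijection. Set
$$
t=\frac{x_v}{x(C)},\qquad y=(1-t)x+tx^*.
$$
Since $|C|\ge2$, Step 1 gives $0<t<1$. Since $\|x^*\|_p=\|x\|_p=1$, convexity gives $\|y\|_p\le1$.

Let $H$ be the complete $r$-partite graph obtained by moving $v$ from $A$ to $B$. As $y_v=x_v=t\,x(C)$, we have
$$
y(B\cup\{v\})=(1-t)b+t\,x(A_0)+t\,x(C)=(1-t)b+ta.
$$
The total weight of $A\cup B$ is unchanged, so $y(A\setminus\{v\})=(1-t)a+tb$. All other parts keep their weights, and (2) gives
$$
P_H(y)=\Lambda+2t(1-t)(a-b)^2 .
$$
By (1), this forces $a=b$ and $\|y\|_p=1$. But then $x^*(B)=x(A_0)<a=x(B)$, so $x^*\ne x$, and strict convexity gives $\|y\|_p<1$. This contradiction shows that $G\cong T_r(n)$. $\qquad\blacksquare$

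## 3. Proof of Theorem 2

We need two standard facts. First, if $n_1,\dots,n_r$ are the part sizes of $T_r(n)$, then testing the constant vector gives
$$
\frac{\lambda^{(p)}(T_r(n))}{n^{2/q}}\ \ge\ 1-\frac1r-\frac1{n^2}\sum_{i=1}^r\Bigl(n_i-\frac nr\Bigr)^2\ \ge\ 1-\frac1r-\frac r{n^2}. \tag{3}
$$

The second is the Motzkin–Straus inequality [11]: *if $H$ is $K_{r+1}$-free and $y$ is a probability vector on $V(H)$, then $P_H(y)\le1-1/r$.* It also follows from Theorem 1. Indeed, let $k=|V(H)|$. By (2) and Cauchy–Schwarz, $P_{T_r(k)}(z)\le(1-1/r)\|z\|_1^2$ for all $z$. Hence, for every $s>1$,
$$
P_H(y)\le\lambda^{(s)}(H)\le\lambda^{(s)}(T_r(k))\le(1-1/r)k^{2-2/s},
$$
and we let $s\to1$.

Now let $G$ be as in Theorem 2. By Theorem 1 it contains $K_{r+1}$. This suffices if $n<r^{10q}$, since the claimed bound is then less than $1$. So assume that $n\ge r^{10q}$. In particular, $n\ge r^7\,2^q\ge qr^7$. Put
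$$
\varepsilon=r^{-6},\qquad \delta=1-\frac1r-2\varepsilon>0,
$$
and note that $r/n^2\le\varepsilon/(qn)$.

**Lemma 3.** *There is a probability vector $y$ on $V$, with support $S$, such that*

1. *$d_y(v)\ge\delta$ for all $v\in S$;*
2. *$y_v\le\varepsilon^{-q}/n$ for all $v\in S$;*
3. *$G[S]$ contains $K_{r+1}$.*

*Proof.* For a probability vector $z$, let $M(z)=n^{1/q}\|z\|_p$. By Hölder's inequality, $M(z)\ge1$. Choose a probability vector $y$ maximizing
$$
F(z)=P_G(z)-\varepsilon M(z)^2,
$$
and write $\theta=F(y)$ and $M=M(y)$.

Rescale a nonnegative optimal vector for $\lambda^{(p)}(G)$ to a probability vector $x$. Then $F(x)=\bigl(\lambda^{(p)}(G)n^{-2/q}-\varepsilon\bigr)M(x)^2$, so (3) gives
$$
\theta\ \ge\ 1-\frac1r-\varepsilon\Bigl(1+\frac1{qn}\Bigr)\ \ge\ \delta. \tag{4}
$$

Weight can be shifted in either direction between vertices of $S$, so the partial derivatives $\partial_vF(y)$ are equal for all $v\in S$. As $F$ is homogeneous of degree two, $\sum_{v\in S}y_v\,\partial_vF(y)=2\theta$. Their common value is therefore $2\theta$, which says that
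$$
d_y(v)=\theta+\varepsilon M\Bigl(\frac{ny_v}{M}\Bigr)^{p-1}\qquad(v\in S). \tag{5}
$$
Together with (4), this proves the first assertion.

Since $d_y(v)\le1$, $\theta>0$ and $M\ge1$, equation (5) gives $ny_v\le M\varepsilon^{-1/(p-1)}$. Also $\varepsilon M\le\varepsilon M^2=P_G(y)-\theta\le1$. Hence $ny_v\le\varepsilon^{-1-1/(p-1)}=\varepsilon^{-q}$, which is the second assertion.

The third assertion is already known if $S=V$. Otherwise Hölder's inequality on $S$ gives $1\le(n-1)^{1/q}\|y\|_p$, so
$$
M^2\ge M\ge\Bigl(1-\frac1n\Bigr)^{-1/q}>1+\frac1{qn}.
$$
By (4), $P_G(y)=\theta+\varepsilon M^2>1-1/r$. The Motzkin–Straus inequality now shows that $G[S]$ contains $K_{r+1}$. $\qquad\blacksquare$

It remains to count cliques. The idea that one clique and large minimum degree force a large joint comes from Erdős [3] and Bollobás and Nikiforov [1]. We prove the weighted version that we need.

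Fix an $(r+1)$-clique $K\subseteq S$, and put $k_w=|N(w)\cap K|$ for $w\in V$. Then
$$
\sum_w y_wk_w=\sum_{v\in K}d_y(v)\ge(r+1)\delta.
$$
Every integer $k$ satisfies $(k-r)(k-r+1)\ge0$, that is, $\binom k2\ge(r-1)k-\binom r2$. Hence
$$
\sum_{\{u,v\}\subseteq K}y\bigl(N(u)\cap N(v)\bigr)=\sum_w y_w\binom{k_w}2\ge(r^2-1)\delta-\binom r2 .
$$
Averaging over the $\binom{r+1}2$ pairs, we find an edge $uv$ of $K$ with
$$
y\bigl(N(u)\cap N(v)\bigr)\ge\frac{2(r-1)}r\,\delta-\frac{r-1}{r+1}.
$$

For each $w\in S$, the set $V\setminus N(w)$ has weight at most $1-\delta$. So the common neighbourhood of $u$, $v$ and any $r-2$ or fewer further vertices of $S$ has weight at least
$$
\frac{2(r-1)}r\,\delta-\frac{r-1}{r+1}-(r-2)(1-\delta)
=\frac2{r^2(r+1)}-2\varepsilon\Bigl(r-\frac2r\Bigr)\ge\frac1{r^2(r+1)}.
$$
The last inequality uses $\varepsilon=r^{-6}$ and $2(r+1)\le r^3$. By the second assertion of Lemma 3, each such common neighbourhood contains at least
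$$
m=\frac{\varepsilon^qn}{r^2(r+1)}
$$
vertices of $S$.

Extend $uv$ to an $(r+1)$-clique in $S$, one vertex at a time. There are at least $m$ choices at each of the $r-1$ steps, and each clique arises at most $(r-1)!$ times. The number of copies of $K_{r+1}$ containing $uv$ is therefore at least
$$
\frac{m^{r-1}}{(r-1)!}\ge\Bigl(\frac m{r-1}\Bigr)^{r-1}>\Bigl(\frac n{r^{6q+4}}\Bigr)^{r-1}>\frac{n^{r-1}}{r^{10(r-1)q}}.\qquad\blacksquare
$$

## 4. Remarks

**Hypergraphs.** The simplification in Section 2 does not come from restricting [6, Theorem 2] to graphs. That theorem says that, for $p>1$ and $2\le s\le\min(r,n)$, the balanced complete $r$-partite $s$-uniform hypergraph uniquely maximizes the $p$-spectral radius among $r$-partite $s$-uniform hypergraphs of order $n$. Here $P(x)=s!\sum_e\prod_{v\in e}x_v$.

Our argument proves this too. Step 1 applies with the clone placed in the part of $v$. Positivity then forces an extremal hypergraph to be complete $r$-partite. As a function of the weights $a,b$ of two parts, $P$ has the form $\alpha ab+\beta(a+b)+\gamma$, where $\alpha>0$ because at least $s-2$ other parts are nonempty. Step 3 preserves $a+b$ and increases $ab$ by $t(1-t)(a-b)^2$, so it gives the same contradiction.

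**Dependence on $p$.** The constant in Theorem 2 must decay exponentially in $q$. Fix $c$ with $(1-1/r)^{q/2}<c<1$, and let $G$ consist of $K_{\lceil cn\rceil}$ and isolated vertices. For large $n$,
$$
\lambda^{(p)}(G)\ge(1-o(1))(cn)^{2/q}>(1-1/r)n^{2/q}\ge\lambda^{(p)}(T_r(n)),
$$
while every edge lies in at most $(cn)^{r-1}$ copies of $K_{r+1}$.
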